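\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\wH}{\widetilde H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Formulas for the depth of symbolic powers]{Formulas for the depth of symbolic powers of edge ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)\subset S$ be the edge ideal of a graph $G$. For every $s\geq 1$, we express the least depth of $S/I(G)^{(1)},\ldots,S/I(G)^{(s)}$ in terms of the induced subgraphs of $G$. When $G$ is chordal, we obtain a purely combinatorial formula for $\depth S/I(G)^{(s)}$, valid for all $s$. It shows that this depth is non-increasing in $s$ and independent of the field. We also determine the limit of $\depth S/I(G)^{(s)}$ for every graph, and prove that the exponent needed to reach it can be exponential in the number of vertices.
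\end{abstract}

\subjclass[2020]{Primary: 13C15, 13F55, 05E40}

\keywords{Chordal graphs, Depth, Dominating set, Edge ideal, Stable set polytope, Symbolic powers}

\maketitle

\section{Introduction} \label{sec1}

Let $G$ be a graph on $n$ vertices, and let $I(G)$ be its edge ideal in $S=\mathbb K[x_1,\ldots,x_n]$, where $\mathbb K$ is any field. The function $s\mapsto\depth S/I(G)^{(s)}$ has received much attention (see e.g., \cite{hlt}, \cite{kty}, \cite{mtv}, \cite{mut}, \cite{sf}), but its values are known for few non-bipartite graphs.

In \cite{sf}, Seyed Fakhari proved that
$$\depth S/I(G)^{(s)}\geq\alpha_2(G)-s+1$$
if $G$ is chordal or $s=2$. Here $\alpha_2(G)$ is the largest number of pairwise disjoint closed neighborhoods in $G$. The case of forests is due to Fouli, H\`a and Morey \cite{fhm}. For ordinary powers, Wang and Lu \cite[Theorem 1.1]{wl} recently passed from bounds to an exact formula. Write $d(H)$ for the depth of $\mathbb K[V(H)]/I(H)$. They proved that $\depth S/I(G)^s$ is the minimum of $b(G[D])+d(G\setminus N_G[D])$, where $b$ counts bipartite components, $G[D]$ has no isolated vertices, and every minimum $T$-join of $G[D]$ has at most $s-1$ edges. This covers the symbolic powers of bipartite graphs, which equal the ordinary ones \cite{svv}. Their proof rests on the description of $I(G)^s$ by matchings, which is not available for symbolic powers in general.

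In this paper we treat symbolic powers by means of the stable set polytope. Give integer weights to the vertices of a graph $H$, and consider the simplicial complex generated by the vertex covers of weight at most $t'$. Let $\delta_t(H)$ be the least $i$ such that one of these complexes, with $t'\leq t$, has nonzero reduced cohomology in degree $i-1$. In Theorem \ref{general}, we prove for every graph $G$ that
\[
\min_{1\leq r\leq s}\depth S/I(G)^{(r)}=\min_D\big\{\delta_{s-1}(G[D])+d(G\setminus N_G[D])\big\}, \tag{$\dag$} \label{dag}
\]
where $G[D]$ runs over the induced subgraphs without isolated vertices.

The left side of (\ref{dag}) equals $\depth S/I(G)^{(s)}$ if $s\leq 3$, if $s$ is large, or if the depth function is non-increasing. Kimura, Terai and Yassemi \cite{kty} asked whether the last condition always holds, and verified it for very well-covered graphs and for graphs with a leaf. Muta and Terai \cite{mut} found further classes. They also showed that a simplicial vertex of degree $p$ gives an inequality between the exponents $s$ and $s+p$. We do not decide this question for arbitrary graphs. For chordal graphs, we settle it by computing the whole function.

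Let $G$ be chordal and $U\subseteq V(G)$, and let $U^\circ$ be the set of non-isolated vertices of $G[U]$. List the $k(U)$ maximal cliques of $G[U^\circ]$ so that each clique after the first meets the union of its predecessors inside one of them. Let $0=\sigma_1(U)\leq\cdots\leq\sigma_{k(U)}(U)$ be the sizes of these intersections, the first clique contributing $0$. Theorem \ref{chordal} states that for every $s\geq1$,
\[
\depth S/I(G)^{(s)}=\min\left\{|U|-j\ \middle|\
\begin{array}{l}
U\text{ dominates }G,\quad 0\leq j\leq k(U),\\
|U^\circ|+\sum_{l=1}^j(\sigma_l(U)-1)\leq s-1
\end{array}\right\}. \tag{$\ddag$} \label{ddag}
\]
The chordal bound of \cite{sf} follows at once (see Corollary \ref{conseq}).

Section \ref{sec5} concerns large exponents. Hoa, Kimura, Terai and T. N. Trung \cite{hktt} showed that the depth is eventually $n$ minus the symbolic analytic spread, and that it is constant from an exponent of size $n^{O(n)}$ on. Hien, Lam and N. V. Trung \cite{hlt} characterized the graphs for which the limit is one. Minh, T. N. Trung and Vu \cite{mtv} conjectured a graph-theoretic formula for the limit, which was disproved in \cite{mut}. In Theorem \ref{limit}, we obtain the limit for every graph as a minimum over dominating sets. In Theorem \ref{exp}, we construct Cohen--Macaulay graphs on $10k+2$ vertices for which the limit is not reached at any $s\leq2^k$. Hence the bound of \cite{hktt} cannot be replaced by a polynomial, even for edge ideals. In contrast, the depth of the ordinary powers is constant for $s\geq n$ by \cite{t}.

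\section{Preliminaries and known results} \label{sec2}

This section fixes the notation and collects the tools from algebra, topology and graph theory on which the proofs depend.

Graphs are finite and simple, and the graph with no vertices is allowed. For $U\subseteq V(G)$, we write $G[U]$ and $G\setminus U$ for the induced subgraphs on $U$ and on its complement. The set $N_G[U]$ consists of $U$ and all neighbors of vertices of $U$, and $U$ is {\it dominating} if $N_G[U]=V(G)$. The set of non-isolated vertices of $G[U]$ is $U^\circ$. We call $D\subseteq V(G)$ a {\it core} if $D^\circ=D$. In particular, the empty set is a core. The dominating sets $U$ with $U^\circ=D$ are exactly the sets $D\cup A$, where $A$ is a maximal independent set of $G\setminus N_G[D]$. A vertex is {\it simplicial} if its neighbors form a clique.

We identify vertices with variables. Then $I(G)^{(s)}=\bigcap_C\mathfrak p_C^s$, where $C$ runs over the vertex covers of $G$ and $\mathfrak p_C$ is the ideal generated by $C$. Vertex covers are never assumed to be minimal. The complement of a maximal independent set $A$ generates an associated prime of $I(G)^{(s)}$, so
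\begin{equation} \label{ass}
\depth S/I(G)^{(s)}\leq|A|.
\end{equation}
We set $d(G)=\depth\mathbb K[V(G)]/I(G)$, which is zero if $V(G)=\emptyset$.

Homology and cohomology have coefficients in $\mathbb K$. The void complex is acyclic, whereas $\wH^{-1}(\{\emptyset\})=\mathbb K$. The complex of independent sets of $G$ is $\Ind(G)$. Put $V=V(G)$. For $a\in\mathbb Z^V$ and $W\subseteq V$, the {\it weight} of $W$ is $a(W)=\sum_{v\in W}a_v$. Restrictions of $a$ are again denoted by $a$, and $\one_W$ is the indicator vector of $W$. For integers $t$ and $\theta$, define
\begin{align*}
\Delta(G,a,t)&=\{W\subseteq V\mid W\cap C=\emptyset\text{ for some vertex cover $C$ with }a(C)\leq t\},\\
\Lambda(G,a,t)&=\{W\subseteq V\mid W\subseteq C\text{ for some vertex cover $C$ with }a(C)\leq t\},\\
\Sigma(G,a,\theta)&=\{W\subseteq V\mid a(A)<\theta\text{ for every independent set }A\subseteq W\}.
\end{align*}
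For $a=\one_V$, the second is a total cut complex in the sense of \cite{cut}, and the third is a complex studied by Kim and Lew \cite{kl}. These two are Alexander dual when $\theta=a(V)-t$. Thus, for $V\neq\emptyset$, we have (see \cite[Theorem 5.6]{ms})
\begin{equation} \label{dual}
\wH^{i-1}(\Lambda(G,a,t))\cong\wH_{|V|-i-2}\big(\Sigma(G,a,a(V)-t)\big).
\end{equation}
If $a_v\leq0$, then $\Lambda(G,a,t)$ is void or a cone with apex $v$. Hence
\begin{equation} \label{cone}
\Lambda(G,a,t)\text{ is acyclic unless every entry of $a$ is positive.}
\end{equation}

Let $\mathfrak m$ be the graded maximal ideal of $S$. We use Takayama's formula in the form given to it for symbolic powers by Minh and N. V. Trung.

\begin{lem}[\cite{tak}, \cite{mt}] \label{taka}
Let $b\in\mathbb Z^V$ and $F=\{v\mid b_v<0\}$. If $F$ is not independent, then all local cohomology of $S/I(G)^{(s)}$ vanishes in multidegree $b$. If $F$ is independent, then
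$$H^{|F|+j}_{\mathfrak m}(S/I(G)^{(s)})_b\cong\wH^{j-1}\Big(\Delta\big(G\setminus N_G[F],\,b,\,s-1-b(N_G[F]\setminus F)\big)\Big).$$
\end{lem}

\begin{proof}
By Takayama's formula, the left side is $\wH^{j-1}$ of the complex of those $W\subseteq V\setminus F$ for which $x^b$ lies outside $I(G)^{(s)}$ after inverting the variables in $F\cup W$. This condition means that $b(C)\leq s-1$ for some vertex cover $C$ disjoint from $F\cup W$. A vertex cover disjoint from $F$ exists only if $F$ is independent. In that case such covers are the unions of $N_G[F]\setminus F$ with a vertex cover of $G\setminus N_G[F]$.
\end{proof}

For the first power, Hochster's formula reads
\begin{equation} \label{hoch}
d(G)=\min\big\{|F|+q\mid F\in\Ind(G),\ \wH^{q-1}(\Ind(G\setminus N_G[F]))\neq0\big\}.
\end{equation}
The complex in Lemma \ref{taka} is unchanged if $(b,s)$ is replaced by $(mb,s')$, where $m\geq1$ and $m(s-1)<s'\leq ms$. This gives the known inequality (see \cite{nt})
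\begin{equation} \label{scale}
\depth S/I(G)^{(s')}\leq\depth S/I(G)^{(s)}\qquad\text{for }m(s-1)<s'\leq ms.
\end{equation}
Consequently, the depth is non-increasing for $s\leq3$, and it converges to its minimum.

The next lemma is a form of the nerve theorem.

\begin{lem} \label{nerve}
Let $P$ be a polyhedron and let $P_v$, $v\in V$, be faces of $P$. Let $\mathcal G$ be a set of nonempty bounded faces of $P$ which is closed under taking nonempty faces. For $W\subseteq V$, let $X_W$ be the union of the members of $\mathcal G$ that lie in $P_v$ for all $v\in W$. Suppose that each $X_W$ is empty or contractible. Then the members of $\mathcal G$ lying in no $P_v$, graded by dimension and equipped with the cellular coboundary, span a cochain complex whose $j$-th cohomology is $\wH^{j-1}(\{W\mid X_W\neq\emptyset\})$.
\end{lem}

\begin{proof}
This is the cellular cochain complex of the pair $(X_\emptyset,\bigcup_vX_{\{v\}})$. If $X_\emptyset$ is empty, both groups vanish. Otherwise $X_\emptyset$ is contractible, and the $j$-th cohomology is $\wH^{j-1}(\bigcup_vX_{\{v\}})$. Now apply the nerve theorem \cite[Theorem 10.6]{bj}.
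\end{proof}

Finally, let $H$ be a {\it chordal} graph, so that all its induced cycles are triangles. By \cite{ds}, $d(H)$ is the least size of a maximal independent set of $H$. The maximal cliques of $H$ admit a {\it running intersection order} $Q_1,\ldots,Q_k$ (see \cite{bp}). This means that for every $l\geq2$, the {\it separator}
$$T_l=Q_l\cap(Q_1\cup\cdots\cup Q_{l-1})$$
is contained in $Q_{p(l)}$ for some $p(l)<l$. We put $T_1=\emptyset$, and $k=0$ if $H$ has no vertices. The sets $Q_l\setminus T_l$ are nonempty and partition $V(H)$. Counting each nonempty clique at the first $Q_l$ containing it gives
$$\sum_{W\text{ a nonempty clique}}z^{|W|}=\sum_{l=1}^k\big((1+z)^{|Q_l|}-(1+z)^{|T_l|}\big).$$
So the multiset of the numbers $|T_l|$ does not depend on the order. We list it as $\sigma_1(H)\leq\cdots\leq\sigma_k(H)$ and set
$$c_j(H)=|V(H)|+\sum_{l=1}^j(\sigma_l(H)-1)\qquad(0\leq j\leq k).$$

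\section{Symbolic powers of edge ideals of arbitrary graphs} \label{sec3}

The goal of this section is Theorem \ref{general}, which establishes equality (\ref{dag}). For a graph $H$ and an integer $t\geq0$, put
$$\delta_t(H)=\min\big\{i\mid\wH^{i-1}(\Lambda(H,a,t'))\neq0\text{ for some }a\in\mathbb Z^{V(H)}\text{ and }t'\leq t\big\},$$
with $\min\emptyset=\infty$. By (\ref{cone}), it suffices to consider weights between $1$ and $t+1$. If $H$ has no vertices, then $\delta_t(H)=0$. We also put
$$\kappa_s(G)=\min\big\{\delta_{s-1}(G[D])+d(G\setminus N_G[D])\mid D\text{ is a core of }G\big\}.$$
This number is finite and non-increasing in $s$.

The {\it stable set polytope} $P(G)\subseteq\mathbb R^V$ is the convex hull of the vectors $\one_A$ with $A\in\Ind(G)$. We write $\xi_v$ for the coordinates of $\mathbb R^V$, and from now on faces are nonempty. The {\it support} of a face is the set of $v$ such that $\xi_v$ does not vanish identically on it. Given $a\in\mathbb Z^V$ and $t\in\mathbb Z$, call a face {\it light} if
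$$\ell(\xi):=\sum_{v\in V}a_v(1-\xi_v)\leq t$$
holds on the whole face. Note that $\ell(\one_A)$ is the weight of the vertex cover $V\setminus A$. The following two lemmas use the light faces to compare $\Delta$ with $\Lambda$.

\begin{lem} \label{cells}
Let $a\in\mathbb Z^V$ and $t\in\mathbb Z$.
\begin{itemize}
\item[(i)] The light faces of $P(G)$ lying in no hyperplane $\xi_v=1$ span a cochain complex $\mathcal C(G,a,t)$ whose $j$-th cohomology is $\wH^{j-1}(\Delta(G,a,t))$.
\item[(ii)] The light faces of $P(G)$ with support $V$ span a cochain complex $\mathcal E(G,a,t)$ whose $j$-th cohomology is $\wH^{j-1}(\Lambda(G,a,t))$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be a face of $P(G)$ with a light vertex. We claim that the union $X$ of the light faces of $Q$ is contractible. Put $L=\{\ell\leq t+\frac12\}$ and $M=\{\ell=t+\frac12\}$. No vertex of $Q$ lies in $M$. Hence the faces of the polytope $Q\cap L$ are the light faces of $Q$, together with a pair $\Phi\cap M\subset\Phi\cap L$ for every face $\Phi$ of $Q$ meeting $M$. Removing these pairs in order of decreasing dimension is a sequence of elementary collapses from the convex set $Q\cap L$ to $X$. This proves the claim.

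Thus Lemma \ref{nerve} applies to the set of light faces. If $P_v$ is defined by $\xi_v=1$, then $X_W\neq\emptyset$ exactly when $W\subseteq A$ for a light vertex $\one_A$, that is, when $W\in\Delta(G,a,t)$. If $P_v$ is defined by $\xi_v=0$, the condition becomes $W\subseteq V\setminus A$, that is, $W\in\Lambda(G,a,t)$.
\end{proof}

The {\it core} of a face with support $U$ is $U^\circ$. If $\Phi\subseteq\Phi'$, then the core of $\Phi$ is contained in that of $\Phi'$. Listing the cores by decreasing size, we therefore obtain a filtration of $\mathcal C(G,a,t)$ by subcomplexes. It has one quotient $\mathcal C_D(G,a,t)$ for each core $D$, spanned by the basis elements with core $D$.

\begin{lem} \label{strata}
Let $a\in\mathbb Z_{\geq0}^V$ and let $D$ be a core of $G$. Then $H^j(\mathcal C_D(G,a,t))$ is isomorphic to
$$\bigoplus_{i+q=j}\wH^{i-1}\big(\Lambda(G[D],a,t-a(V\setminus D))\big)\otimes\wH^{q-1}\big(\Ind(G\setminus N_G[D])\big).$$
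\end{lem}

\begin{proof}
The sets $U$ with $U^\circ=D$ are the sets $D\cup A$ with $A\in\Ind(G\setminus N_G[D])$. A face with support $U$ is a face of
$$P(G[U])=P(G[D])\times[0,1]^A,$$
and this polytope is itself a face of $P(G)$. A face of $P(G[D])$ with support $D$ lies in no hyperplane $\xi_v=1$, because every $v\in D$ has a neighbor in $D$. Consequently, the faces of $P(G)$ with core $D$ lying in no such hyperplane are exactly the products $\Psi\times[0,1]^A$, where $\Psi$ is a face of $P(G[D])$ with support $D$ and $A\in\Ind(G\setminus N_G[D])$.

Since $a\geq0$, the maximum of $\ell$ on this product is attained on $\Psi\times\{0\}$. So the product is light if and only if $\Psi$ is a basis element of $\mathcal E(G[D],a,t-a(V\setminus D))$. This condition does not involve $A$. The incidences among the cubes $[0,1]^A$ are those of the augmented cochain complex of $\Ind(G\setminus N_G[D])$, with $A$ placed in degree $|A|$. With the product orientations, $\mathcal C_D(G,a,t)$ is thus the tensor product of these two complexes. Lemma \ref{cells} and the K\"unneth formula finish the proof.
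\end{proof}

In general, classes belonging to different cores may cancel. The second part of the next proposition singles out classes which survive. We will need it again in Section \ref{sec4}.

\begin{prop} \label{key}
Let $G$ be a graph and $s\geq1$.
\begin{itemize}
\item[(i)] We have $\depth S/I(G)^{(s)}\geq\kappa_s(G)$.
\item[(ii)] Equality holds if there are a core $D$, a vector $a\in\mathbb Z^D$ and an integer $i$ with
$$\wH^{i-1}(\Lambda(G[D],a,s-1))\neq0\quad\text{and}\quad i+d(G\setminus N_G[D])\leq\kappa_s(G).$$
\end{itemize}
\end{prop}

\begin{proof}
We proceed in three steps.

\vspace{0.3cm}
{\bf Step 1.} Let $F\in\Ind(G)$ and $G'=G\setminus N_G[F]$. Let $b\geq0$ be a weight vector on $G'$, let $t\leq s-1$, and let $D'$ be a core of $G'$. We show that
\begin{equation} \label{vanish}
H^j(\mathcal C_{D'}(G',b,t))=0\qquad\text{for }j<\kappa_s(G)-|F|.
\end{equation}
If this group is nonzero, Lemma \ref{strata} gives $j=i'+q'$ with $i'\geq\delta_{s-1}(G[D'])$ and $\wH^{q'-1}(\Ind(G\setminus N_G[D'\cup F]))\neq0$. As $F$ is an independent set of $G\setminus N_G[D']$, formula (\ref{hoch}) yields $|F|+q'\geq d(G\setminus N_G[D'])$. Hence $|F|+j\geq\kappa_s(G)$.

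\vspace{0.3cm}
{\bf Step 2.} By the filtration, (\ref{vanish}) also holds for $\mathcal C(G',b,t)$. Lemmas \ref{taka} and \ref{cells} then show that $H^j_{\mathfrak m}(S/I(G)^{(s)})=0$ for $j<\kappa_s(G)$. This proves (i).

\vspace{0.3cm}
{\bf Step 3.} Let $D$, $a$ and $i$ be as in (ii). By (\ref{cone}), $a$ is positive on $D$. Extend it by zero to $V$. By (\ref{hoch}), there are an independent set $F$ of $G\setminus N_G[D]$ and an integer $q$ with
$$|F|+q=d(G\setminus N_G[D])\quad\text{and}\quad\wH^{q-1}(\Ind(G\setminus N_G[D\cup F]))\neq0.$$
Then $D$ is a core of $G'=G\setminus N_G[F]$. In $\mathcal C=\mathcal C(G',a,s-1)$, consider the subcomplexes $\mathcal C''\subseteq\mathcal C'$ defined as follows. The basis elements of $\mathcal C''$ are those whose core is not contained in $D$. For $\mathcal C'$, we add those whose core equals $D$.

A core not contained in $D$ has a vertex of weight zero. So $\mathcal C''$ is acyclic, by Lemma \ref{strata} and (\ref{cone}). Since $\mathcal C'/\mathcal C''=\mathcal C_D(G',a,s-1)$, Lemma \ref{strata} gives $H^{i+q}(\mathcal C')\neq0$. On the other hand, $i+q-1<\kappa_s(G)-|F|$, so (\ref{vanish}) gives $H^{i+q-1}(\mathcal C/\mathcal C')=0$. Therefore $H^{i+q}(\mathcal C')$ embeds in $H^{i+q}(\mathcal C)$. By Lemmas \ref{taka} and \ref{cells},
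$$H^{|F|+i+q}_{\mathfrak m}(S/I(G)^{(s)})_{a-\one_F}\neq0.$$
As $|F|+i+q\leq\kappa_s(G)$, this proves (ii).
\end{proof}

We can now prove our first main result.

\begin{thm} \label{general}
For every graph $G$ and every integer $s\geq1$,
$$\min_{1\leq r\leq s}\depth S/I(G)^{(r)}=\kappa_s(G).$$
\end{thm}

\begin{proof}
For $r\leq s$, Proposition \ref{key}(i) gives $\depth S/I(G)^{(r)}\geq\kappa_r(G)\geq\kappa_s(G)$. Choose a core $D$, a vector $a$, and integers $i$ and $t\leq s-1$ with $\wH^{i-1}(\Lambda(G[D],a,t))\neq0$ and $i+d(G\setminus N_G[D])=\kappa_s(G)$. Then $t\geq0$ by (\ref{cone}), and $\kappa_{t+1}(G)=\kappa_s(G)$. Proposition \ref{key}(ii) shows that $\depth S/I(G)^{(t+1)}=\kappa_s(G)$.
\end{proof}

For small $s$, only a few cores contribute. Below, $K_m$, $P_m$ and $C_m$ are the complete graph, the path and the cycle on $m$ vertices, and $2K_2$ consists of two disjoint edges.

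\begin{cor} \label{small}
For every graph $G$, the depth of $S/I(G)^{(2)}$ is the least of $d(G)$ and the numbers $1+d(G\setminus N_G[e])$, $e\in E(G)$. The depth of $S/I(G)^{(3)}$ is the least of $d(G)$ and the numbers
\begin{align*}
1+d(G\setminus N_G[D])&\qquad\text{with }G[D]\cong K_2,\ P_3\text{ or }C_4,\\
2+d(G\setminus N_G[D])&\qquad\text{with }G[D]\cong K_3\text{ or }2K_2.
\end{align*}
\end{cor}

\begin{proof}
By (\ref{scale}), these depths are $\kappa_2(G)$ and $\kappa_3(G)$. Let $H=G[D]$ for a nonempty core $D$, and let $a$ be positive. If $t\leq1$, then $\Lambda=\Lambda(H,a,t)$ has cohomology exactly when $H=K_2$, $a=(1,1)$ and $t=1$, in which case it is a pair of points.

If $t=2$, then $\Lambda$ is void or a graph. If $\Lambda$ is disconnected, then $H$ has two disjoint vertex covers of weight at most two. So $H$ is $K_2$ or $P_3$, or else $a=\one_D$ and $H$ is $P_4$, $2K_2$ or $C_4$. In the last three cases, $\Lambda$ is a path, a $4$-cycle and two disjoint edges, respectively. For $P_3$, the weights $(1,2,1)$ make $\Lambda$ disconnected. If $\Lambda$ contains a cycle, then every edge of $H$ meets all edges of that cycle. This forces the length to be three or four, and $H$ to be $P_3$, $K_3$ or $2K_2$. For $K_3$, unit weights give a $3$-cycle. This determines $\delta_1$ and $\delta_2$.
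\end{proof}

\section{The symbolic depth function of chordal graphs} \label{sec4}

Here we establish equality (\ref{ddag}), which is Theorem \ref{chordal}. The main task is to compute $\delta_t(H)$ for a chordal graph $H$. The first two lemmas bound it from below, and the third produces the classes that attain the bound. In the unweighted case, simplicial vertices were used in a similar way in \cite{cut}.

\begin{lem} \label{simp}
Let $v$ be a simplicial vertex of a graph $H$, with set of neighbors $N$. If $\wH^{i-1}(\Lambda(H,a,t))\neq0$, then one of the groups
$$\wH^{i-2}\big(\Lambda(H\setminus v,a,t-a_v)\big),\qquad\wH^{i-1}\big(\Lambda(H\setminus v,a-a_v\one_N,t-a_v|N|)\big)$$
is nonzero. In particular, $\delta_t(H)\geq\delta_t(H\setminus v)$.
\end{lem}

\begin{proof}
By (\ref{cone}), $a_v\geq1$. The first complex is the link of $v$ in $\Lambda(H,a,t)$. A vertex cover $C$ of $H\setminus v$ misses at most one vertex of the clique $N$, and $v$ must be added to cover $H$ exactly when it misses one. So the lightest extension of $C$ to a vertex cover of $H$ has weight $a(C)+a_v(|N|-|C\cap N|)$. Hence the second complex is the deletion of $v$. The long exact sequence of link and deletion gives the assertion.
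\end{proof}

\begin{lem} \label{lower}
Let $H$ be a chordal graph with running intersection order $Q_1,\ldots,Q_k$. If $\wH^{i-1}(\Lambda(H,a,t))\neq0$, then there is $J\subseteq\{1,\ldots,k\}$ with
$$i=|V(H)|-|J|\quad\text{and}\quad t\geq|V(H)|+\sum_{l\in J}(|T_l|-1).$$
\end{lem}

\begin{proof}
We argue by induction on $|V(H)|$. If there are no vertices, then $i=0$ and $t\geq0$. Otherwise, choose $v\in Q_k\setminus T_k$ of largest weight. Then $a_v\geq1$, and $v$ is simplicial with set of neighbors $Q_k\setminus\{v\}$. If $Q_k\setminus T_k=\{v\}$, then $Q_1,\ldots,Q_{k-1}$ is a running intersection order of $H\setminus v$. If not, then $Q_1,\ldots,Q_{k-1},Q_k\setminus\{v\}$ is one. In both cases the remaining separators are unchanged.

If the first group in Lemma \ref{simp} is nonzero, the set $J$ provided for it by induction also works for $H$. Suppose that the second group is nonzero, and let $J'$ be the set provided for it. Any other vertex of $Q_k\setminus T_k$ would have nonpositive weight in this complex. So $Q_k=T_k\cup\{v\}$ by (\ref{cone}), and $k\notin J'$. Now $i=|V(H)|-1-|J'|$ and
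$$t\geq a_v|T_k|+|V(H)|-1+\sum_{l\in J'}(|T_l|-1).$$
Thus $J=J'\cup\{k\}$ has the required properties.
\end{proof}

\begin{lem} \label{cycle}
Let $H$ be a graph whose vertex set is partitioned into nonempty sets $B_1,\ldots,B_r$, with $r\geq1$. Put $V_l=B_1\cup\cdots\cup B_l$ and $T_1=\emptyset$. Assume that for each $l\geq2$ there is a clique $T_l\subseteq V_{l-1}$, possibly empty, such that
\begin{itemize}
\item[(i)] every vertex of $V_{l-1}$ with a neighbor in $B_l$ belongs to $T_l$, and
\item[(ii)] some $v_l\in B_l$ and some $w_l\in V_{l-1}\setminus T_l$ are adjacent to all vertices of $T_l$.
\end{itemize}
For integers $1\leq m_1\leq\cdots\leq m_r$, put
$$a=\sum_{l=1}^rm_l\one_{B_l\cup T_l}\quad\text{and}\quad t=\sum_{l=1}^rm_l(|B_l|+|T_l|-1).$$
Then $\wH^{|V(H)|-r-1}(\Lambda(H,a,t))\neq0$.
\end{lem}

\begin{proof}
Put $\theta=m_1+\cdots+m_r$ and $\Sigma=\Sigma(H,a,\theta)$. By (\ref{dual}), we must show that $\wH_{r-2}(\Sigma)\neq0$. Write oriented faces as exterior products of vertices, and set
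$$z=(v_r-w_r)\wedge\cdots\wedge(v_2-w_2).$$
Then $\partial z=0$. Each term of $z$ is a set $W$ of distinct vertices $u_2,\ldots,u_r$ with $u_l\in\{v_l,w_l\}$. We have $u_l\notin T_l$, and $u_l\in B_h$ for some $h\leq l$. Since $m_h\leq m_l$, it follows that
$$a\leq\sum_{l=2}^rm_l\one_{T_l\cup\{u_l\}}\qquad\text{on }W.$$
The sets $T_l\cup\{u_l\}$ are cliques, so an independent subset of $W$ has weight at most $\theta-m_1$. Thus $z$ is a cycle of $\Sigma$.

We prove by induction on $r$ that $z$ is not a boundary. For $r=1$, we have $\Sigma=\{\emptyset\}$ and $z=1$. For $r\geq2$, let $a'$, $\Sigma'$ and $z'$ be the corresponding objects for $H[V_{r-1}]$. Define a linear map $\pi$ on the chains of $\Sigma$ by
$$\pi(u\wedge W)=W\qquad(u\in B_r,\ W\subseteq V_{r-1}),$$
and let $\pi$ vanish on the faces that do not have exactly one vertex in $B_r$.

The values of $\pi$ are chains of $\Sigma'$. Indeed, let $W\cup\{u\}\in\Sigma$ be as above, and let $A\subseteq W$ be independent. If $A$ meets $T_r$, then $a(A)=a'(A)+m_r$. If not, then $A\cup\{u\}$ is independent by (i), and its weight is $a'(A)+m_r$. In both cases $a'(A)<\theta-m_r$.

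Moreover, $\pi\partial=-\partial\pi$. On faces with one vertex in $B_r$, this follows from $\partial(u\wedge W)=W-u\wedge\partial W$. On faces with two such vertices, the two nonzero terms of $\pi\partial$ cancel. On all other faces, both sides vanish. Hence $\pi$ sends boundaries to boundaries. Since $\pi(z)=z'$, the induction hypothesis shows that $z$ is not a boundary.
\end{proof}

\begin{prop} \label{delta}
Let $H$ be a chordal graph with $k$ maximal cliques. For every $t\geq0$,
$$\delta_t(H)=\min\big\{|V(H)|-j\mid0\leq j\leq k,\ c_j(H)\leq t\big\}.$$
\end{prop}

\begin{proof}
We may assume that $H$ has a vertex. Lemma \ref{lower} gives the inequality ``$\geq$''. Since $c_1(H)<c_0(H)$, for the converse it suffices to consider $j\geq1$. Fix a running intersection order, and let $J$ be a set of $j$ indices with smallest separators such that $1\in J$. Define $h(m)=m$ for $m\in J$, and $h(m)=h(p(m))$ otherwise. The sets
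$$B_l=\bigcup_{h(m)=l}(Q_m\setminus T_m)\qquad(l\in J)$$
partition $V(H)$. We check that these sets, in their natural order and with the separators $T_l$, satisfy the hypotheses of Lemma \ref{cycle}.

Let $l\in J$ with $l>1$. As $h(m)\leq m$ for all $m$, the cliques $Q_1,\ldots,Q_{l-1}$ are covered by the parts preceding $B_l$. So these parts contain $T_l$, and (ii) holds for any $v_l\in Q_l\setminus T_l$ and $w_l\in Q_{p(l)}\setminus T_l$. The latter set is nonempty because $Q_{p(l)}\not\subseteq Q_l$.

Induction on $m$ shows that $Q_m\subseteq B_{h(m)}\cup T_{h(m)}$. Consider an edge joining $B_l$ to an earlier part, and let $Q_m$ be the first maximal clique containing it. The edge is not contained in $T_{h(m)}$, since otherwise it would lie in $Q_{p(h(m))}$. Hence one end is in $B_{h(m)}$, and the other is in $T_{h(m)}$ and thus in an earlier part. Therefore $h(m)=l$, and (i) holds.

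With all $m_l$ equal to one, Lemma \ref{cycle} gives a vector $a$ such that $\Lambda(H,a,c_j(H))$ has nonzero cohomology in degree $|V(H)|-j-1$.
\end{proof}

The following is our second main result.

\begin{thm} \label{chordal}
Let $G$ be a chordal graph. For $U\subseteq V(G)$, let $k(U)$ be the number of maximal cliques of $G[U^\circ]$. Then for every $s\geq1$, the depth of $S/I(G)^{(s)}$ is
$$\min\big\{|U|-j\mid U\text{ is dominating},\ 0\leq j\leq k(U),\ c_j(G[U^\circ])\leq s-1\big\}.$$
\end{thm}

\begin{proof}
Call the pairs $(U,j)$ in this minimum {\it admissible}. For a core $D$, the graph $G\setminus N_G[D]$ is chordal. So $d(G\setminus N_G[D])$ is the least value of $|U|-|D|$ over the dominating sets $U$ with $U^\circ=D$. By Proposition \ref{delta}, the displayed minimum is therefore $\kappa_s(G)$. By Proposition \ref{key}(i), it is a lower bound for the depth.

Among the admissible pairs with $|U|-j=\kappa_s(G)$, choose one with $|U|$ smallest. If $U^\circ=\emptyset$, then $j=0$ and $U$ is a maximal independent set, so (\ref{ass}) finishes the proof. Assume that $H=G[U^\circ]$ has a vertex. Then $j\geq1$, since $c_1(H)<c_0(H)$. Choose $Q_1,\ldots,Q_k$ and $J$ as in the proof of Proposition \ref{delta}, and let $v\in Q_k\setminus T_k$.

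\vspace{0.3cm}
{\bf Step 1.} We show that $U'=U\setminus\{v\}$ is not dominating. Put $H'=G[(U')^\circ]$. Every $Q_l$ has at least two vertices, so there are three cases.
\begin{itemize}
\item[(a)] If $Q_k=T_k\cup\{v\}$, then $H'=H\setminus v$ has maximal cliques $Q_1,\ldots,Q_{k-1}$. Put $J'=J\setminus\{k\}$.
\item[(b)] If $T_k=\emptyset$ and $|Q_k|=2$, then $H'=H\setminus Q_k$ has maximal cliques $Q_1,\ldots,Q_{k-1}$. Put $J'=J\setminus\{k\}$.
\item[(c)] Otherwise, $H'=H\setminus v$ has maximal cliques $Q_1,\ldots,Q_{k-1},Q_k\setminus\{v\}$, with the same separators. Put $J'=J$.
\end{itemize}
In each case $|U'|-|J'|\leq|U|-j$ and
$$c_{|J'|}(H')\leq|V(H')|+\sum_{l\in J'}(|T_l|-1)\leq c_j(H).$$
If $U'$ were dominating, the pair $(U',|J'|)$ would contradict the choice of $(U,j)$.

As $v$ has a neighbor in $U$, we conclude that there is a vertex $u\notin U$ whose only neighbor in $U$ is $v$.

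\vspace{0.3cm}
{\bf Step 2.} Put $m=s-1-c_j(H)\geq0$. Take the partition of $V(H)$ into $j$ parts from the proof of Proposition \ref{delta}, with all $m_l$ equal to one. If $m=0$, put $D=U^\circ$. If $m\geq1$, put $D=U^\circ\cup\{u\}$ and append the part $\{u\}$, with clique $\{v\}$ and multiplicity $m$. Condition (ii) of Lemma \ref{cycle} holds for this part, because $v$ has a neighbor in $H$. In both cases $D$ is a core, and the lemma gives a vector $a$ with
$$\wH^{|U^\circ|-j-1}(\Lambda(G[D],a,s-1))\neq0.$$
By the choice of $u$, the set $U\setminus U^\circ$ is a maximal independent set of $G\setminus N_G[D]$. Hence
$$|U^\circ|-j+d(G\setminus N_G[D])\leq|U|-j=\kappa_s(G),$$
and Proposition \ref{key}(ii) completes the proof.
\end{proof}

\begin{cor} \label{conseq}
Let $G$ be a chordal graph, and let $\gamma(G)$ be the least size of a dominating set.
\begin{itemize}
\item[(i)] The depth of $S/I(G)^{(s)}$ is non-increasing in $s$ and independent of $\mathbb K$.
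\item[(ii)] For $s>|E(G)|$, it equals the least value of $|U|-k(U)$ over the dominating sets $U$.
\item[(iii)] For all $s$, it is at least $\gamma(G)-s+1$, and hence at least $\alpha_2(G)-s+1$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is immediate. Let $H=G[U^\circ]$ and $k=k(U)$. Then $c_k(H)=\sum_l(|Q_l|-1)\leq|E(H)|$, because the edges of $Q_l$ at a vertex of $Q_l\setminus T_l$ lie in no earlier clique. This gives (ii). If $J$ indexes $j$ smallest separators, then $c_j(H)\geq\sum_{l\in J}(|Q_l|-1)\geq j$. So admissible pairs have $j\leq s-1$. Since a dominating set meets every closed neighborhood, (iii) follows.
\end{proof}

\begin{exmp} \label{forest}
Let $H$ be a forest with $e$ edges, $c$ components and no isolated vertices. It has $c$ empty separators, and the others have size one. So $\delta_t(H)=c$ for $t\geq e$, and $\delta_t(H)=\infty$ otherwise. For a forest $G$, the depth of $S/I(G)^s$ is thus the least number of components of a dominating induced subgraph with at most $s-1$ edges. This agrees with \cite{wl}.
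\end{exmp}

\begin{exmp}
Large separators slow the descent. Let $2\leq p<m$, and let $H$ be the graph on $\{1,\ldots,m\}$ in which two vertices are adjacent if they differ by at most $p$. It has $m-p$ maximal cliques, and $c_j(H)=m-1+(j-1)(p-1)$ for $j\geq1$. Form $G$ by attaching $m$ leaves to each vertex. A dominating set missing a vertex of $H$ has $m$ isolated vertices, so it contributes at least $m$ to the minimum. From any other dominating set, the leaves can be dropped as in case (a) above. Hence
$$\depth S/I(G)^{(s)}=\max\Big\{p,\ m-1-\Big\lfloor\frac{s-m}{p-1}\Big\rfloor\Big\}\qquad\text{for }s\geq m.$$
\end{exmp}

\begin{exmp}
The same results determine the depth for the cycle $G=C_n$ with $n=2k+1\geq5$. Its depth function is non-increasing by \cite{mut}, since it has two adjacent vertices of degree two. Let $s\geq2$ and $f(s)=\max\{1,\lceil(n-s+1)/3\rceil\}$.

The empty core contributes $d(C_n)=\lceil(n-1)/3\rceil\geq f(s)$ to $\kappa_s(G)$. A path with $e$ edges dominates at most $e+3$ vertices. So, by Example \ref{forest}, the other proper cores contribute at least $f(s)$, with equality for a path with $\min\{s-1,n-3\}$ edges.

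It remains to compute $\delta_t(C_n)$. Every vertex cover has at least $k+1$ vertices, and so any two of them meet. Thus $\delta_t(C_n)=\infty$ for $t\leq k$, and $\delta_t(C_n)\geq2$ always. Place the vertices on a regular $n$-gon in the order $0,2,4,\ldots$ modulo $n$. The vertex covers of size $k+1$ become the sets of $k+1$ consecutive points, and their convex hulls avoid the center. So the boundary of the polygon is a nonzero homology class of $\Lambda(C_n,\one_V,k+1)$, and $\delta_t(C_n)=2$ for $t>k$. Therefore
$$\depth S/I(C_n)^{(s)}=\begin{cases}f(s)&\text{if }2\leq s\leq k+1,\\ \min\{2,f(s)\}&\text{if }s\geq k+2.\end{cases}$$

For $n\geq15$, this corrects \cite[Theorem 1.6]{mtv}, where the value $f(s)$ is stated for all $s\geq2$. The drop at $s=k+2$ can also be checked directly from Lemma \ref{taka}. The complex $\Delta(C_n,\one_V,k+1)$ is generated by the sets of $k$ consecutive points, so it too has nonzero first cohomology.
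\end{exmp}

\section{High symbolic powers of edge ideals} \label{sec5}

We return to arbitrary graphs, and study the limit of the depth function and the exponent at which it is reached. For a graph $H$, let $\varphi(H)$ be the least dimension of a face of $P(H)$ that lies in none of the hyperplanes $\xi_v=0$ and $\xi_v=1$. A single vertex has $\varphi=1$. The polytope of a disjoint union is a product, so $\varphi$ is additive over connected components.

\begin{thm} \label{limit}
For every graph $G$,
$$\lim_{s\to\infty}\depth S/I(G)^{(s)}=\min\big\{\varphi(G[U])\mid U\text{ is a dominating set of }G\big\}.$$
\end{thm}

\begin{proof}
Let $D$ be a core. As in the proof of Lemma \ref{strata}, $\varphi(G[D])$ is the least dimension of a face of $P(G[D])$ with support $D$. Lemma \ref{cells}(ii) gives $\delta_t(G[D])\geq\varphi(G[D])$ for all $t$. Let $\Psi$ be such a face of least dimension, and choose integral $a$ and $t$ so that $\ell$ attains its minimum $t$ on $P(G[D])$ exactly along $\Psi$. Then $\Psi$ is the only basis element of $\mathcal E(G[D],a,t)$. Hence $\delta_t(G[D])=\varphi(G[D])$ for large $t$. By Theorem \ref{general} and (\ref{scale}), the limit is
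\begin{equation} \label{lim}
\min\big\{\varphi(G[D])+d(G\setminus N_G[D])\mid D\text{ is a core}\big\}.
\end{equation}
If $U$ is dominating, then (\ref{ass}) shows that the term for $D=U^\circ$ is at most $\varphi(G[U^\circ])+|U\setminus U^\circ|=\varphi(G[U])$.

Conversely, let $D$ attain (\ref{lim}). By (\ref{hoch}), we have $d(G\setminus N_G[D])=|F|+q$, where $F$ is independent in $G\setminus N_G[D]$ and the graph $R=G\setminus N_G[D\cup F]$ satisfies $\wH^{q-1}(\Ind(R))\neq0$. Consider the pointed polyhedron $P=P(R)-\mathbb R_{\geq0}^{V(R)}$. Its bounded faces are the faces of $P(R)$ on which a functional with positive coefficients is maximal. Their vertices therefore correspond to maximal independent sets.

The equations $\xi_v=1$, $v\in W$, define a nonempty face of $P$ exactly when $W\in\Ind(R)$. The bounded faces of a nonempty pointed polyhedron form a contractible complex (see \cite[Lemma 4.18]{ms} and its use there for hull resolutions). So Lemma \ref{nerve} applies to the set of all bounded faces of $P$. It yields a bounded face of dimension $q$ lying in no hyperplane $\xi_v=1$.

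The support $U'$ of this face contains a maximal independent set of $R$, and $\varphi(G[U'])\leq q$. Hence $U=D\cup F\cup U'$ dominates $G$. There are no edges between its three parts, so $\varphi(G[U])\leq\varphi(G[D])+|F|+q$, which is (\ref{lim}).
\end{proof}

If $H$ is connected and bipartite, the equations $\xi_u+\xi_v=1$, $uv\in E(H)$, cut out a segment, and $\varphi(H)=1$. Conversely, if $\varphi(H)=1$, then $H$ is connected and is covered by two independent sets. Thus Theorem \ref{limit} contains the result of \cite{hlt} that the limit is one exactly when $G$ has a dominating connected bipartite induced subgraph. It also contains the upper bound of \cite[Theorem 1.1]{mtv}, because maximal bipartite induced subgraphs are dominating.

For chordal graphs, the limit is reached by $s=|E(G)|+1$. To see that no such bound holds in general, we define graphs $H_k$ on $5k+1$ vertices. The graph $H_0$ is a single vertex. To obtain $H_k$, add vertices $y_1,\ldots,y_5$ to $H_{k-1}$, join all pairs of them except
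$$y_1y_4,\qquad y_2y_5,\qquad y_1y_5,$$
and join $y_1$ and $y_5$ to every vertex of $H_{k-1}$.

\begin{lem} \label{double}
Let $k\geq0$ and $\Sigma=\Sigma(H_k,a,\theta)$, where $a\geq0$.
\begin{itemize}
\item[(i)] We have $\wH_p(\Sigma)=0$ for $p>3k-1$.
\item[(ii)] If $\wH_{3k-1}(\Sigma)\neq0$, then $\theta\geq2^k$. If moreover $k\geq1$, then the vertices $v$ with $\{v\}\in\Sigma$ have total weight at least $2\theta$.
\item[(iii)] There are $a$ and $\theta$ with $\wH_{3k-1}(\Sigma)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
For $k=0$, the complex has homology only when it is $\{\emptyset\}$, that is, when $a\geq\theta\geq1$. Let $k\geq1$ and assume the lemma for $k-1$. Write $a_i$ for the weight of $y_i$, and put $V'=V(H_{k-1})$ and $\Sigma'(\eta)=\Sigma(H_{k-1},a,\eta)$.

An independent set meeting $V'$ avoids $y_1$ and $y_5$, and has at most one vertex of the triangle $\{y_2,y_3,y_4\}$. Order this triangle by increasing weight, breaking ties arbitrarily, and filter $\Sigma$ by admitting its vertices one at a time. The first term is the join of $\Sigma'(\theta)$ with a complex on $\{y_1,y_5\}$. It has no homology above degree $3k-3$.

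When $y_j$ is admitted, its link is the join $\Gamma_j*\Sigma'(\theta-a_j)$. Here $\Gamma_j$ consists of the sets $T$ with $T\cup\{y_j\}\in\Sigma$ that are formed from $y_1$, $y_5$ and the earlier vertices of the triangle. So the relative homology of this step in degree $p$ is
$$\bigoplus_{i+i'=p-2}\wH_i(\Gamma_j)\otimes\wH_{i'}(\Sigma'(\theta-a_j)).$$
Independent subsets of $\{y_1,\ldots,y_5\}$ have at most two elements. Hence $\Gamma_j$ is void or a flag complex on at most four vertices, whose missing edges are independent pairs of weight at least $\theta$. Such a complex has no homology above degree one, and it has homology in degree one only if it is a $4$-cycle. Since $i'\leq3k-4$ in every nonzero summand, this proves (i).

Suppose that $\wH_{3k-1}(\Sigma)\neq0$. Then, for some $j$, the complex $\Gamma_j$ is a $4$-cycle and $\wH_{3k-4}(\Sigma'(\theta-a_j))\neq0$. The two missing edges of $\Gamma_j$ are disjoint, so they are $y_1y_4$ and $y_2y_5$. Consequently, $j=3$, the vertex $y_3$ is the last one of the triangle, and $y_1y_5$ is an edge of $\Gamma_3$. Thus
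$$a_1+a_4\geq\theta,\qquad a_2+a_5\geq\theta,\qquad a_1+a_5<\theta.$$
It follows that $2a_3\geq a_2+a_4>\theta$. By induction, $\theta>2(\theta-a_3)\geq2^k$. The four vertices of $\Gamma_3$ have total weight at least $2\theta$. This proves (ii).

For (iii), take weights on $V'$ and $\eta\geq1$ with $\wH_{3k-4}(\Sigma'(\eta))\neq0$. Choose $M>a(V')+\eta$, and put
$$\theta=2M+1,\qquad a_1=a_5=M,\qquad a_2=a_4=M+1,\qquad a_3=\theta-\eta.$$
The minimal nonfaces of $\Sigma$ are $\{y_1,y_4\}$, $\{y_2,y_5\}$, and the sets $W\cup\{y_3\}$ with $W$ a minimal nonface of $\Sigma'(\eta)$. So $\Sigma$ is the double suspension of the union of the simplex on $V'$ and the cone over $\Sigma'(\eta)$ with apex $y_3$. These two contractible complexes intersect in $\Sigma'(\eta)$. Hence $\wH_{3k-1}(\Sigma)\cong\wH_{3k-4}(\Sigma'(\eta))\neq0$.
\end{proof}

We close with the exponential lower bound. Recall from \cite{v} that attaching one leaf to every vertex of a graph on $m$ vertices gives a Cohen--Macaulay graph with $d=m$.

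\begin{thm} \label{exp}
Let $k\geq1$, and let $G$ be the graph on $10k+2$ vertices obtained by attaching one leaf to every vertex of $H_k$. Then
$$\lim_{s\to\infty}\depth S/I(G)^{(s)}=2k,$$
whereas $\depth S/I(G)^{(s)}>2k$ for every $s\leq2^k$.
\end{thm}

\begin{proof}
Put $m=5k+1$. The core $V(H_k)$ dominates $G$. By Lemma \ref{double}(iii) and (\ref{dual}), we have $\delta_t(H_k)\leq m-3k-1=2k$ for large $t$. Thus the limit is at most $2k$. By Theorem \ref{general}, it remains to show that every core $D$ contributes at least $2k$ to $\kappa_s(G)$, with equality only if $s>2^k$.

The empty core contributes $m>2k$. Let $D\neq\emptyset$ and $D'=D\cap V(H_k)$. The neighbor of any leaf in $D$ belongs to $D'$, so $D'\neq\emptyset$. The graph $G\setminus N_G[D]$ consists of the leaves attached to the vertices of $H_k$ outside $D'$, together with some of their neighbors. Hence $d(G\setminus N_G[D])=m-|D'|$. Removing the leaves from $D$ by Lemma \ref{simp}, we see that $D$ contributes at least $i+m-|D'|$, where $i=\delta_{s-1}(H_k[D'])$. We may assume that $i$ is finite.

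By (\ref{dual}) and (\ref{cone}), there are a positive vector $a\in\mathbb Z^{D'}$ and an integer $\theta$ such that $a(D')-\theta\leq s-1$ and
$$\wH_p(\Sigma(H_k[D'],a,\theta))\neq0,\qquad\text{where }p=|D'|-i-2.$$
This complex is not void, so $\theta\geq1$. It equals $\Sigma(H_k,a,\theta)$ once the vertices outside $D'$ are given weight $\theta$. Lemma \ref{double}(i) yields $p\leq3k-1$, and therefore
$$i+m-|D'|=m-p-2\geq2k.$$
If equality holds, then $p=3k-1$, and Lemma \ref{double}(ii) gives
$$s-1\geq a(D')-\theta\geq\theta\geq2^k.$$
This completes the proof.
\end{proof}

\end{document}
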